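\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}{Question}
\newtheorem{step}{Step}

\DeclareMathOperator{\B}{Big}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Mean}{\mathsf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Undistorted RAAGs in arbitrary HHGs]{Undistorted right-angled Artin subgroups of arbitrary hierarchically hyperbolic groups}
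\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in every hierarchically hyperbolic group, suitable powers of finitely many fully supported elements generate an undistorted right-angled Artin subgroup. This removes both technical hypotheses from the embedding theorem of Oh--Park, and proves their conjecture without its three structural assumptions. In particular, the result applies to Dehn twists. We also show by examples that the support hypothesis cannot be dropped. One of the examples is a lattice in a product of two trees that fails Wise's power alternative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{right-angled Artin group} (RAAG) $A(\Gamma)$ of a finite simplicial graph $\Gamma$ has one generator for each vertex, and its relations say that adjacent vertices commute. A standard way to find such groups inside a given group is to take large powers of well-chosen elements. Koberda \cite{Kob12} did this for Dehn twists and partial pseudo-Anosov mapping classes, and Seo \cite{Seo21} and Runnels \cite{Run21} bounded the required exponents. Clay--Leininger--Mangahas \cite{CLM12} obtained undistorted subgroups when the supports are non-annular and pairwise non-nested. Embeddings between RAAGs were studied by Kim--Koberda \cite{KK13}.

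Oh and Park \cite{OP25} brought these constructions together in the setting of \emph{hierarchically hyperbolic groups} (HHGs) \cite{BHS17,BHS19}. Let $(G,\fS)$ be an HHG, and let $f_1,\dots,f_m\in G$ be \emph{fully supported} on domains $U_1,\dots,U_m$ (Definition~\ref{Def:Support}). The \emph{orthogonality graph} $\cO^\Sigma$ of the list $\Sigma=(U_1,\dots,U_m)$ has vertices $v_1,\dots,v_m$, with $v_i$ adjacent to $v_j$ when $U_i\bot U_j$. Assuming that elements with the same support have disjoint limit sets, the main theorem of \cite{OP25} says that suitable powers of the $f_i$ generate a copy of $A(\cO^\Sigma)$ under the first of the following conditions, and an undistorted copy under both.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} If $U_i\bot U_j$, then $f_i$ and $f_j$ have commuting nonzero powers.
\item\label{A2} After passing to powers, the group $\langle f_j\mid U_j\bot U_i\rangle$ has uniformly bounded orbits in the hyperbolic space $\cC U_i$, for each $i$.
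\end{enumerate}
Oh and Park verify both conditions for \emph{rigidly} fully supported elements. They also derive \ref{A1} from three structural assumptions on $(G,\fS)$, and derive \ref{A2} if in addition no $U_i$ is nesting-minimal. Condition~\ref{A2} fails for Dehn twists, by an example of Mousley \cite{Mou18}. They conjecture that undistortion nevertheless holds under the three assumptions \cite[Section~1.3]{OP25}.

We show that \ref{A1} holds in every HHG and that \ref{A2} is never needed.

\subsection{Main results and applications}
A collection of elements is \emph{irredundant} if no two of them have a common nonzero power. By an \emph{undistorted embedding} we mean an injective homomorphism that is a quasi-isometric embedding.

\begin{maintheorem}\label{Thm:Main}
Let $(G,\fS)$ be any HHG, and let $f_1,\dots,f_m\in G$ be fully supported on $U_1,\dots,U_m$. There is an integer $N>0$ with the following properties.
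\begin{enumerate}
\item If the collection is irredundant, then $v_i\mapsto f_i^{n_i}$ defines an undistorted embedding $A(\cO^\Sigma)\to G$ for all nonzero multiples $n_1,\dots,n_m$ of $N$.
\item In all cases, $\langle f_1^n,\dots,f_m^n\rangle$ is an undistorted right-angled Artin subgroup for every nonzero multiple $n$ of $N$.
\end{enumerate}
\end{maintheorem}

This contains the conjecture of Oh and Park. For mapping class groups, no divisibility condition on the exponents is needed.

\begin{maincorollary}\label{Cor:MCG}
Let $S$ be an orientable surface of finite type with $\chi(S)<0$. Let $f_1,\dots,f_m\in\MCG(S)$ be an irredundant collection of pure mapping classes with connected supports, which may be annular or nested, and let $\Gamma$ be the disjointness graph of the supports. Then $v_i\mapsto f_i^{n_i}$ defines an undistorted embedding $A(\Gamma)\to\MCG(S)$ whenever all the $|n_i|$ are large enough.

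If the $f_i$ are the Dehn twists about distinct curves $\gamma_i$, then it suffices that
\[|n_i|\ \ge\ K+\max_{j,k}\dist_{\gamma_i}(\gamma_j,\gamma_k)\qquad\text{for each } i.\]
Here $K$ depends only on $S$, $\dist_{\gamma_i}$ is the annular projection distance, and the maximum is over the curves $\gamma_j,\gamma_k$ crossing $\gamma_i$ (it is $0$ if there are none).
\end{maincorollary}

\begin{remark}
Undistortion in the presence of Dehn twists was stated by Runnels \cite{Run21}. As explained in \cite[Section~7.1]{OP25}, his argument uses a form of \ref{A2}, and Oh and Park recover the statement only for non-annular supports. Corollary~\ref{Cor:MCG} supplies the annular case.
\end{remark}

A fully supported element has exactly one domain in its \emph{bigset} $\B(f)$, the set of domains in which its orbit is unbounded. For the larger class of all elements with this property, we obtain a necessary and sufficient condition.

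\begin{maintheorem}\label{Thm:Criterion}
Let $(G,\fS)$ be an HHG, and let $f_1,\dots,f_m\in G$ satisfy $\B(f_i)=\{U_i\}$. The following are equivalent.
\begin{enumerate}
\item For some nonzero integers $n_i$, the assignment $v_i\mapsto f_i^{n_i}$ defines an injective homomorphism $A(\cO^\Sigma)\to G$.
\item The collection is irredundant, and whenever $U_i\bot U_j$, some nonzero power of $f_j$ fixes both $U_i$ and the attracting point $f_i^+\in\partial\cC U_i$.
\item There is $N>0$ such that $v_i\mapsto f_i^{n_i}$ defines an undistorted embedding $A(\cO^\Sigma)\to G$ for all nonzero multiples $n_i$ of $N$.
\end{enumerate}
\end{maintheorem}

Let $\cO^{\fS_\infty}$ be the orthogonality graph of all unbounded domains. The next corollary gives the strong conclusions of the Kim--Koberda-style criteria in \cite[Section~1.1]{OP25}, with no rigidity or commutativity hypothesis.

\begin{maincorollary}\label{Cor:KK}
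Let $\Lambda$ be a finite induced subgraph of $\cO^{\fS_\infty}$, each vertex of which is the support of a fully supported element. Then $G$ contains an undistorted copy of $A(\Lambda)$. If $\Lambda$ is a cycle of length at least $5$, then $G$ contains an undistorted closed hyperbolic surface group.
\end{maincorollary}
\begin{proof}
Elements with different bigsets have no common nonzero power, so Theorem~\ref{Thm:Main} applies. The RAAG on a cycle of length at least $5$ contains an undistorted closed hyperbolic surface group; see \cite{DSS89} and \cite[Section~1.1]{OP25}.
\end{proof}

One might hope to remove full support from Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:KK}, or to extend to larger bigsets the implication from injectivity to undistortion in Theorem~\ref{Thm:Criterion}. All three extensions are false. Below, $F_2$ is the free group of rank two and $C_5$ is the $5$-cycle.

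\begin{maintheorem}\label{Thm:Sharp}\leavevmode
\begin{enumerate}
\item There are an HHG $G$, acting freely and cocompactly on a product of two trees, and elements $f,g\in G$ whose bigsets are single domains, such that $\langle f^n,g^k\rangle$ contains $F_2\times F_2$ for all $n,k\ne0$. In particular, $\langle f^n,g^k\rangle$ is never a RAAG.
\item There is an HHG $(G,\fS)$ such that $C_5$ is an induced subgraph of $\cO^{\fS_\infty}$, but $A(C_5)$ does not embed in $G$.
\item There are elements $f_1,f_2,f_3$ of a RAAG, with pairwise disjoint bigsets of sizes $1,2,1$, such that $\langle f_1^{n_1},f_2^{n_2},f_3^{n_3}\rangle$ is free of rank three and distorted for all nonzero $n_1,n_2,n_3$.
\end{enumerate}
\end{maintheorem}

A group satisfies the \emph{power alternative} if any two elements have positive powers that commute or generate $F_2$. Wise asked whether CAT(0) groups and automatic groups do \cite[Question~2.7]{Bes04}. Leary and Minasyan \cite{LM21} found a CAT(0) counterexample, and the case of groups acting geometrically on a product of two trees is listed as open in \cite[Section~1.2]{HMS25}. The group in Theorem~\ref{Thm:Sharp}(1) is a counterexample of this kind. It is biautomatic by \cite{NR98}, so it also answers the automatic case of the question.

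\subsection{The quantitative embedding theorem}
The positive results come from the following statement, which places no restriction on bigsets. We write $i\sim j$ when $v_i$ and $v_j$ are adjacent, and $\tau_U(f)$ for the stable translation length of $f$ on $\cC U$. The \emph{spread} $L_i$ is a finite number, given in Definition~\ref{Def:Spread}. It measures the segment of the axis of $f_i$ onto which the ends of the orbits of the non-adjacent $f_j$ project.

\begin{maintheorem}\label{Thm:Technical}
Let $(G,\fS)$ be an HHG with constant $E$ as in Section~\ref{Subsec:HHG}, and let $\Gamma$ be a graph with vertices $v_1,\dots,v_m$. For each $i$, let $f_i\in G$ fix a domain $U_i$ and act loxodromically on $\cC U_i$. Assume the following for all $i\ne j$.
\begin{enumerate}[label=\textup{(B.\arabic*)}]
\item\label{B1} If $i\sim j$, then $f_j$ commutes with $f_i$ and fixes $U_i$.
\item\label{B2} If $i\not\sim j$, then $U_i$ and $U_j$ are not orthogonal. If moreover $U_i=U_j$, then $f_i$ and $f_j$ have disjoint limit sets in $\partial\cC U_i$.
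\end{enumerate}
Let $n_1,\dots,n_m$ be integers such that
\begin{equation}\label{Eq:Exponents}
|n_i|\,\tau_{U_i}(f_i)\ \ge\ L_i+16E+\sum_{j\sim i}|n_j|\,\tau_{U_i}(f_j)\qquad\text{for each } i.
\end{equation}
Then $v_i\mapsto f_i^{n_i}$ defines an undistorted embedding $A(\Gamma)\to G$.
\end{maintheorem}

The sum in \eqref{Eq:Exponents} vanishes when $U_i\notin\B(f_j)$ for all $j\sim i$. The dependence on $L_i$ is optimal up to the additive constant: the theorem is false with $-3E$ in place of $16E$ (Remark~\ref{Rmk:Optimal}).

The undistortion proofs in \cite{CLM12,OP25} show that every syllable of a word contributes to the distance formula. This requires control of arbitrarily long subwords that commute with a given syllable, which is the role of \ref{A2}. We instead cut the word into blocks of distinct commuting letters and follow one letter from each block. Only a single block intervenes between consecutive chosen letters, and its effect is bounded. The chosen letters determine nested subsets of $G$, each containing a neighborhood of the next. Counting these subsets gives injectivity and undistortion together.

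\subsection{Remarks and a question}
\begin{enumerate}[wide]
\item \textbf{Weak commutativity.} Oh and Park call an HHG weakly commutative if \ref{A1} holds for all fully supported elements, and ask whether every short HHG is so \cite[Question~1]{OP25}. By Proposition~\ref{Prop:Commute}, every HHG is.

\item \textbf{Enveloping RAAGs.} Suppose that each of finitely many elements has a nonzero power that is a product of commuting fully supported elements. Applying Theorem~\ref{Thm:Main}(2) to the factors places powers of all these elements in one undistorted RAAG. This adds undistortion to \cite[Corollary~1.2]{Kob12} and to its extension to the class $\Omega$ in \cite{OP26}, where undistortion is obtained only for the smaller class $\Xi$.

\item \textbf{Sources of the methods.} Ping-pong for RAAGs is used in \cite{Kob12}, and is run on projections to axes in \cite{Run21,OP25}. Lemma~\ref{Lem:Consistency} is a version of the multi-scale Behrstock inequality from the latter two papers. Our height functions are averaged Busemann functions. The block decomposition is the Cartier--Foata normal form \cite{CF69}, or equivalently the normal cube path of \cite{NR98}. Strictly nested sets along a word are also used in the theory of Anosov representations; see \cite{DFWZ23}. The sources of the examples are given in Section~\ref{Sec:Examples}.
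\end{enumerate}

Azuelos and Hagen \cite{AH26} proved that every non-hyperbolic HHG contains $\Z^2$. Thus a single edge, unlike $C_5$, always yields the expected subgroup.

\begin{question}
For which finite graphs $\Lambda$ does $A(\Lambda)$ embed in every HHG whose graph $\cO^{\fS_\infty}$ contains $\Lambda$ as an induced subgraph? Do all forests have this property?
\end{question}

\subsection{Outline of the paper}
Section~\ref{Sec:Prelim} sets up height functions, the HHG axioms that we use, and the normal form. Section~\ref{Sec:Commute} shows that \ref{A1} is automatic. Section~\ref{Sec:Heights} proves a consistency inequality for heights, which is used in Section~\ref{Sec:Proof} to prove Theorem~\ref{Thm:Technical}. Theorems~\ref{Thm:Main} and~\ref{Thm:Criterion} and Corollary~\ref{Cor:MCG} are deduced in Section~\ref{Sec:Consequences}, and Theorem~\ref{Thm:Sharp} is proved in Section~\ref{Sec:Examples}.

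\section{Preliminaries}\label{Sec:Prelim}

\subsection{Hyperbolic geometry}
Let $Y$ be a geodesic space whose Gromov products $(x|y)_p=\frac12(\dist(x,p)+\dist(y,p)-\dist(x,y))$ satisfy
\begin{equation}\label{Eq:FourPoint}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-E .
\end{equation}
If $(z_n)$ and $(z_n')$ converge to the same point of $\partial Y$, then \eqref{Eq:FourPoint} shows that, for fixed $y$ and $p$,
\begin{equation}\label{Eq:SameLimit}
|(y|z_n)_p-(y|z'_n)_p|\le E\qquad\text{for all large } n.
\end{equation}
The stable translation length of an isometry $h$ is $\tau(h)=\lim_n\dist(y,h^ny)/n$. For commuting isometries, $\tau(hh')\le\tau(h)+\tau(h')$. We call $h$ \emph{loxodromic} if $\tau(h)>0$. In that case its orbits are quasi-geodesics with distinct endpoints $h^\pm\in\partial Y$.

Fix a non-principal ultrafilter on $\mathbb N$. For a bounded real sequence $(a_n)$, let $\Mean(a_n)$ be the ultralimit of the averages $\frac1k\sum_{n=1}^ka_n$. This is linear in the sequence and lies between $\liminf a_n$ and $\limsup a_n$.

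\begin{definition}[Height function]
Let $f$ be loxodromic and let $o\in Y$ be a basepoint. The \emph{height function} of $f$ is
\[\theta_f(y)=\tfrac12\,\Mean\bigl(\dist(y,f^{-n}o)-\dist(y,f^no)\bigr).\]
\end{definition}

The sequence here is bounded because $\dist(o,f^{-n}o)=\dist(o,f^no)$.

\begin{lemma}\label{Lem:Height}
The function $\theta_f$ is $1$-Lipschitz, and $\theta_{f^{-1}}=-\theta_f$. For all $y,p\in Y$:
\begin{enumerate}
\item $\theta_f(fy)=\theta_f(y)+\tau(f)$;
\item $\theta_f(y)-\theta_f(p)=\Mean\bigl((y|f^no)_p-(y|f^{-n}o)_p\bigr)$;
\item if an isometry $h$ commutes with $f$, then $|\theta_f(hy)-\theta_f(y)|\le\tau(h)+2E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence and (2) follow directly from the definitions. For (1), the quantity $2\theta_f(fy)-2\theta_f(y)$ is the mean of
\[\bigl(\dist(y,f^{-n-1}o)-\dist(y,f^{-n}o)\bigr)+\bigl(\dist(y,f^{n}o)-\dist(y,f^{n-1}o)\bigr).\]
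The averages of this sequence telescope and converge to $2\tau(f)$.

For (3), note that $(hy|f^{\pm n}o)_{hp}=(y|f^{\pm n}h^{-1}o)_p$. By (2) and \eqref{Eq:SameLimit}, the difference $\theta_f(hy)-\theta_f(hp)$ is within $2E$ of $\theta_f(y)-\theta_f(p)$. Equivalently, $\theta_f(hy)-\theta_f(y)$ is within $2E$ of $\theta_f(hp)-\theta_f(p)$. Averaging over $p=o,ho,\dots,h^{k-1}o$ gives
\[|\theta_f(hy)-\theta_f(y)|\le 2E+\tfrac1k|\theta_f(h^ko)-\theta_f(o)|\le2E+\tfrac1k\dist(o,h^ko).\]
Now let $k\to\infty$.
\end{proof}

\subsection{Hierarchically hyperbolic groups}\label{Subsec:HHG}
We use the definition of an HHG in \cite[Section~2.2]{OP25}. Thus $G$ has a word metric, with word length $|\cdot|$, and acts on a set $\fS$ of domains. Two distinct domains are nested ($\sqsubsetneq$), orthogonal ($\bot$) or transverse ($\pitchfork$), and $G$ preserves these relations. Each domain has a hyperbolic space $\cC U$ and a projection $\pi_U$ from $G$ to $\cC U$. If $U\sqsubsetneq V$ or $U\pitchfork V$, there is a nonempty bounded set $\rho^U_V\subseteq\cC V$. The group acts on $\bigsqcup_U\cC U$ by isometries $\cC U\to\cC(gU)$, and
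\[g\pi_U(x)=\pi_{gU}(gx),\qquad g\rho^U_V=\rho^{gU}_{gV}.\]

We may assume that $\pi_U(x)$ is a single point. Indeed, choose $o_U\in\pi_U(1)$ for each $U$ and replace $\pi_U(x)$ by its point $x\,o_{x^{-1}U}$, which preserves equivariance. We omit $\pi_U$ inside distances and Gromov products in $\cC U$.

Fix an integer $E\ge1$ large enough that the following standard properties hold.
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} Each $\cC U$ satisfies \eqref{Eq:FourPoint}, each $\pi_U$ is $E$-Lipschitz, and each set $\rho^U_V$ has diameter at most $E$.
\item\label{H2} If $U\pitchfork V$, then $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\le E$ for all $x\in G$.
\item\label{H3} If $U\sqsubsetneq V$, $p\in\rho^U_V$, and $x,y\in G$ satisfy $(x|y)_p>E$ in $\cC V$, then $\dist_U(x,y)\le E$.
\item\label{H4} Any set of more than $E$ domains contains a transverse pair.
\item\label{H5} For each $R$, only finitely many $x\in G$ satisfy $\dist_U(1,x)\le R$ for all $U\in\fS$.
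\end{enumerate}
Property~\ref{H3} combines the consistency and bounded geodesic image axioms, since $(x|y)_p$ is at most the distance from $p$ to any geodesic between $\pi_V(x)$ and $\pi_V(y)$. Property~\ref{H4} is \cite[Lemma~2.2]{BHS19}, and \ref{H5} follows from the uniqueness axiom.

The \emph{bigset} $\B(f)$ consists of the domains $U$ for which $\pi_U(\langle f\rangle)$ is unbounded. It does not change when $f$ is replaced by a nonzero power, and $\B(gfg^{-1})=g\B(f)$. Its members are pairwise orthogonal \cite[Lemma~6.7]{DHS17}. If $\B(f)=\{U\}$, then $f$ fixes $U$ and is loxodromic on $\cC U$ \cite[Theorem~3.1]{DHS20}.

\begin{definition}[Full support, \cite{OP25}]\label{Def:Support}
An element $f\in G$ is \emph{fully supported} on $U$ if it fixes $U$ and is loxodromic on $\cC U$, and if, for every unbounded domain $V\bot U$, it fixes $V$ and the diameters of its orbits in $\cC V$ have a common bound. The bound may depend on $V$.
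\end{definition}

Since bigsets are pairwise orthogonal, such an element has $\B(f)=\{U\}$.

\subsection{Normal forms in RAAGs}
Let $\Gamma$ have vertices $v_1,\dots,v_m$, and let $|w|$ be the standard word length in $A(\Gamma)$. A \emph{letter} is an element $v_i^{\pm1}$. A \emph{block} is a nonempty product of letters whose vertices are distinct and pairwise adjacent. There are finitely many blocks, and each has at most $m$ letters.

\begin{lemma}\label{Lem:Blocks}
Every nontrivial $w\in A(\Gamma)$ is a product $c_1\cdots c_k$ of $k\ge|w|/m$ blocks in which one can choose a letter $s_t$ of each $c_t$ with the following property. For each $t<k$, either $s_t=s_{t+1}$, or the vertices of $s_t$ and $s_{t+1}$ are distinct and non-adjacent.
\end{lemma}
\begin{proof}
Among the factorizations of $w$ into blocks that use $|w|$ letters in total, take one minimizing $\sum_t t\,|c_t|$. Clearly $k\ge|w|/m$. Let $s$ be a letter of $c_{t+1}$. The letter $s^{-1}$ does not occur in $c_t$, since the two could otherwise be cancelled. If the vertex of $s$ were adjacent to every vertex of $c_t$, then moving $s$ into $c_t$, and deleting $c_{t+1}$ if it became empty, would decrease the sum. Hence $c_t$ contains $s$ itself, or a letter whose vertex is distinct from and non-adjacent to that of $s$. Choose $s_k$ arbitrarily, and then choose $s_{k-1},\dots,s_1$ in turn.
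\end{proof}

\section{Commuting powers}\label{Sec:Commute}

We first bound the orbit of an element uniformly over all domains outside its bigset. A bound of this kind appears in \cite[Section~6]{DHS17}; we include a direct proof.

\begin{lemma}\label{Lem:Uniform}
For each $f\in G$ there is $D_f$ such that $\diam\pi_W(\langle f\rangle)\le D_f$ for all $W\notin\B(f)$.
\end{lemma}
\begin{proof}
Put $\Delta_W=\diam\pi_W(\langle f\rangle)$ and $\lambda=E|f|$, so that $\dist_W(f^n,f^{n+1})\le\lambda$ for all $n$ and $W$. It is enough to bound $\Delta_W$ uniformly outside a finite set of domains.

Suppose first that $W,fW,\dots,f^EW$ are distinct. By \ref{H4}, we have $W\pitchfork f^kW$ for some $1\le k\le E$. By \ref{H2} and equivariance, every $n\in\Z$ satisfies
\[\dist_W\bigl(f^n,\rho^{f^kW}_W\bigr)\le E\qquad\text{or}\qquad\dist_W\bigl(f^{n-k},\rho^{f^{-k}W}_W\bigr)\le E.\]
So $\pi_W(\langle f\rangle)$ lies in the union of two balls of radius $R=2E+E\lambda$. Consecutive orbit points are $\lambda$-close, and therefore $\Delta_W\le4R+\lambda$.

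Every remaining domain is fixed by $h=f^{E!}$. Let $W\pitchfork W'$ be two domains fixed by $h$. By \ref{H2}, after exchanging them if necessary, $\dist_W(1,\rho^{W'}_W)\le E$. The set $\rho^{W'}_W$ is $h$-invariant, so $\diam\pi_W(\langle h\rangle)\le3E$ and $\Delta_W\le3E+2\lambda E!$. Thus the $h$-fixed domains that violate this last bound include no transverse pair. By \ref{H4}, there are at most $E$ of them.
\end{proof}

The next proof is a pigeonhole argument of a kind familiar from lattices in products of trees; compare \cite[Section~2]{CV26}.

\begin{proposition}\label{Prop:Commute}
Let $f,g\in G$, and suppose that $\B(f)=\{U\}$.
\begin{enumerate}
\item If $\B(g)=\{U\}$ and $f,g$ share a limit point in $\partial\cC U$, then they have a common nonzero power.
\item If $g$ fixes $U$ and $f^+$, then $g$ commutes with a positive power of $f$.
\item If $g$ is fully supported on a domain orthogonal to $U$, then $g$ fixes $U$ and $f^+$. In particular, \ref{A1} holds in every HHG.
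\end{enumerate}
\end{proposition}
\begin{proof}
(1) After inverting $f$ or $g$, assume that $f^+=g^+$. The forward orbits of $f$ and $g$ in $\cC U$ are then asymptotic quasi-geodesic rays. Hence there are a constant $C$ and integers $k(n)$ with $\dist_U(f^n,g^{k(n)})\le C$ for all $n\ge0$. For $W\ne U$, Lemma~\ref{Lem:Uniform} gives $\dist_W(f^n,g^{k(n)})\le D_f+D_g$. By equivariance and \ref{H5}, the elements $f^{-n}g^{k(n)}$ take only finitely many values. If the values at $n<n'$ agree, then $f^{n'-n}=g^{k(n')-k(n)}$. Both exponents are nonzero because $f$ has infinite order.

(2) The element $gfg^{-1}$ has bigset $\{U\}$ and attracting point $f^+$. By (1), $f^a=gf^bg^{-1}$ for some $a>0$ and $b\ne0$. Comparing attracting points gives $b>0$, and comparing translation lengths gives $a=b$.

(3) Since $U$ is unbounded, $g$ fixes $U$ and moves all points of $\cC U$ by a bounded amount. It therefore fixes $\partial\cC U$ pointwise.
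\end{proof}

\section{Consistency of height functions}\label{Sec:Heights}

Suppose that $f\in G$ fixes $U$ and is loxodromic on $\cC U$. We take $\pi_U(1)$ as the basepoint and write $\theta_f(x)=\theta_f(\pi_U(x))$ for $x\in G$. This is an $E$-Lipschitz function on $G$. For $g\in G$, put
\[I_f(g)=\Bigl[\,\liminf_{|k|\to\infty}\theta_f(g^k),\ \limsup_{|k|\to\infty}\theta_f(g^k)\,\Bigr].\]
Inverting $g$ leaves this interval unchanged, while inverting $f$ changes the sign of both $\theta_f$ and $I_f(g)$.

\begin{lemma}\label{Lem:Consistency}
Let $f$ and $g$ fix non-orthogonal domains $U$ and $V$, respectively, and be loxodromic on $\cC U$ and $\cC V$. If $U=V$, assume that their limit sets are disjoint. Then $I_f(g)$ and $I_g(f)$ are bounded intervals, and every $x\in G$ satisfies
\[\min\bigl\{\dist(\theta_f(x),I_f(g)),\ \dist(\theta_g(x),I_g(f))\bigr\}\le6E.\]
\end{lemma}
\begin{proof}
By symmetry there are three cases.

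\smallskip\noindent\textbf{Case 1 ($U\pitchfork V$).}
For large $|k|$ we have $\dist_V(g^k,\rho^U_V)>E$, and hence $\dist_U(g^k,\rho^V_U)\le E$ by \ref{H2}. So $I_f(g)$ is bounded. Moreover, if $\dist_U(x,\rho^V_U)\le E$, then $\theta_f(x)$ is within $3E$ of $I_f(g)$. The same statements hold with the roles exchanged, and \ref{H2} gives the inequality.

\smallskip\noindent\textbf{Case 2 ($U\sqsubsetneq V$).}
Fix $p\in\rho^U_V$. If $k,k'$ have the same sign and large absolute values, then $(g^k|g^{k'})_p>E$, and \ref{H3} gives $\dist_U(g^k,g^{k'})\le E$. So $I_f(g)$ is bounded.

If $|\theta_g(x)-\theta_g(p)|>E$, then Lemma~\ref{Lem:Height}(2) shows that $(x|g^k)_p>E$ for infinitely many $k\in\Z$. For these $k$ we have $\dist_U(x,g^k)\le E$. Thus, for every $x\in G$,
\begin{equation}\label{Eq:Nested}
|\theta_g(x)-\theta_g(p)|\le E\qquad\text{or}\qquad\dist(\theta_f(x),I_f(g))\le E.
\end{equation}
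The second alternative fails for $x=f^k$ with $|k|$ large, since $\theta_f(f^k)=k\tau_U(f)$. Hence $I_g(f)$ lies in the $E$-neighborhood of $\theta_g(p)$. The first alternative in \eqref{Eq:Nested} therefore implies $\dist(\theta_g(x),I_g(f))\le2E$.

\smallskip\noindent\textbf{Case 3 ($U=V$).}
Fix $x$ and signs $\epsilon,\eta$. The products $(f^{\epsilon n}|g^{\eta k})_x$, for $n,k\ge0$, are bounded because $f^\epsilon\ne g^\eta$. By two applications of \eqref{Eq:FourPoint}, any two of them with large indices differ by at most $2E$. So there is a number $a_{\epsilon\eta}$ within $E$ of all those with large indices. Lemma~\ref{Lem:Height}(2) now gives
\[\bigl|\theta_f(g^{\eta k})-\theta_f(x)-(a_{+\eta}-a_{-\eta})\bigr|\le2E\qquad\text{for large }k.\]
In particular $I_f(g)$ is bounded, and symmetrically so is $I_g(f)$.

Suppose that the inequality fails at $x$. After inverting $f$ or $g$, we have $\theta_f(x)>\max I_f(g)+6E$ and $\theta_g(x)>\max I_g(f)+6E$. The estimate above yields $a_{-\eta}>a_{+\eta}+4E$ for both $\eta$, and symmetrically $a_{\epsilon-}>a_{\epsilon+}+4E$ for both $\epsilon$. Hence
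\[\min\{a_{+-},a_{--},a_{-+}\}>a_{++}+4E.\]
On the other hand, applying \eqref{Eq:FourPoint} twice along the chain $f^n,g^{-n},f^{-n},g^n$, with $n$ large, gives
\[a_{++}+E\ge\min\{a_{+-},a_{--},a_{-+}\}-3E.\]
These two inequalities are incompatible.
\end{proof}

\begin{definition}[Spread]\label{Def:Spread}
In the setting of Theorem~\ref{Thm:Technical}, let $J(i)=\{j\ne i\mid j\not\sim i\}$. Let $I_i$ be the smallest interval containing $I_{f_i}(f_j)$ for all $j\in J(i)$, with $I_i=\{0\}$ if $J(i)$ is empty. The \emph{spread} $L_i$ is the length of $I_i$.
\end{definition}

The spread is finite by \ref{B2} and Lemma~\ref{Lem:Consistency}, and it is unaffected by inverting any of the $f_j$. If $U_j\pitchfork U_i$ for all $j\in J(i)$, then Case~1 above shows that
\begin{equation}\label{Eq:Spread}
L_i\le\diam\theta_{f_i}\Bigl(\bigcup_{j\in J(i)}\rho^{U_j}_{U_i}\Bigr)+2E.
\end{equation}

\section{Proof of Theorem~\ref{Thm:Technical}}\label{Sec:Proof}

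\subsection{Ping-pong with a margin}
The following lemma holds for any finitely generated group $G$.

\begin{lemma}\label{Lem:PingPong}
Let $\phi:A(\Gamma)\to G$ be a homomorphism. Suppose that there are $E$-Lipschitz functions $\theta_i:G\to\R$ and constants $r_i\ge0$, for $1\le i\le m$, such that the following hold for all $x\in G$.
\begin{enumerate}[label=\textup{(P.\arabic*)}]
\item\label{P1} If $i\ne j$ and $i\not\sim j$, then $|\theta_i(x)|\le r_i$ or $|\theta_j(x)|\le r_j$.
\item\label{P2} If a block $c$ contains the letter $v_i^\epsilon$, then $\epsilon\,\theta_i(\phi(c)x)\ge\epsilon\,\theta_i(x)+2r_i+2E$.
\end{enumerate}
Then there is $C$ such that $|\phi(w)|\ge|w|/m-C$ for all $w$, and $\phi$ is an undistorted embedding.
\end{lemma}
\begin{proof}
For a letter $s=v_i^\epsilon$, put
\[X_s=\{x\in G\mid\epsilon\,\theta_i(x)>r_i\}.\]
By \ref{P2} for one-letter blocks, each $\theta_i$ is unbounded above and below. So we can fix points $y_s\in X_s$ and $z_s\notin X_s$.

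Let $w\ne1$, and take $c_1,\dots,c_k$ and $s_1,\dots,s_k$ from Lemma~\ref{Lem:Blocks}. Writing $\mathcal N_1$ for the closed $1$-neighborhood in $G$, we claim that
\begin{equation}\label{Eq:Margin}
\mathcal N_1\bigl(\phi(c_t)X_{s_{t+1}}\bigr)\subseteq X_{s_t}\qquad\text{for } 1\le t<k.
\end{equation}
Write $s_t=v_i^\epsilon$ and let $x\in X_{s_{t+1}}$. Then $\epsilon\,\theta_i(x)\ge-r_i$: this is immediate if $s_{t+1}=s_t$, and follows from \ref{P1} otherwise. By \ref{P2}, we get $\epsilon\,\theta_i(\phi(c_t)x)\ge r_i+2E$. Since $\theta_i$ is $E$-Lipschitz, the claim follows.

Put $Z_t=\phi(c_1\cdots c_{t-1})X_{s_t}$. By \eqref{Eq:Margin}, $\mathcal N_1(Z_{t+1})\subseteq Z_t$, so every point within distance $k-1$ of $Z_k$ lies in $Z_1$. Now $z_{s_1}\notin Z_1$, while $\phi(w)\phi(c_k)^{-1}y_{s_k}\in Z_k$. These two points are therefore at distance at least $k$, and
\[|\phi(w)|\ \ge\ k-|z_{s_1}|-|\phi(c_k)^{-1}y_{s_k}|.\]
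As $k\ge|w|/m$ and there are finitely many letters and blocks, this is the required estimate.

Homomorphisms between finitely generated groups are Lipschitz, so $\phi$ is a quasi-isometric embedding. Its kernel is finite, and hence trivial because $A(\Gamma)$ is torsion-free.
\end{proof}

\subsection{Verification of the hypotheses}
\begin{proof}[Proof of Theorem~\ref{Thm:Technical}]
After inverting some of the $f_i$, we may assume that every $n_i$ is positive. By \ref{B1}, the assignment $v_i\mapsto f_i^{n_i}$ defines a homomorphism $\phi$. Let $\theta_i$ be $\theta_{f_i}$ minus the midpoint of $I_i$, and put $r_i=\frac12L_i+6E$. Then \ref{P1} follows from Lemma~\ref{Lem:Consistency}.

Let $c$ be a block containing $v_i^\epsilon$. Then $\phi(c)=f_i^{\epsilon n_i}h$, where $h$ is a product of pairwise commuting elements $f_j^{\pm n_j}$ with distinct indices $j\sim i$. So $h$ fixes $U_i$, commutes with $f_i$, and satisfies $\tau_{U_i}(h)\le\sum_{j\sim i}n_j\tau_{U_i}(f_j)$. By parts (1) and (3) of Lemma~\ref{Lem:Height} and by \eqref{Eq:Exponents},
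\[\epsilon\,\theta_i(\phi(c)x)-\epsilon\,\theta_i(x)\ \ge\ n_i\tau_{U_i}(f_i)-\tau_{U_i}(h)-2E\ \ge\ L_i+14E\ =\ 2r_i+2E.\]
This is \ref{P2}, and Lemma~\ref{Lem:PingPong} completes the proof.
\end{proof}

\begin{remark}[Optimality]\label{Rmk:Optimal}
Give the free group $\langle a,b\rangle$ its standard HHG structure as a RAAG. For $n\ge1$, take $f_1=a$, $f_2=b$ and $f_3=a^nba^{-n}$. Their supports are pairwise transverse, so $\Gamma$ has no edges. Since $U_3=a^nU_2$, inequality \eqref{Eq:Spread} gives $L_1\le n\tau_{U_1}(a)+3E$. Choose $n_1=n$ and $n_2=n_3$ large. Then \eqref{Eq:Exponents} holds with $-3E$ in place of $16E$, but $v_1v_2v_1^{-1}v_3^{-1}$ lies in the kernel.
\end{remark}

\section{Consequences of the quantitative theorem}\label{Sec:Consequences}

\subsection{Arbitrary HHGs}
\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Clearly (3) implies (1). Assume (1). Distinct standard generators have no common nonzero power, so the collection is irredundant. If $U_i\bot U_j$, then $f_j^{n_j}$ commutes with $f_i^{n_i}$. It therefore preserves $\B(f_i)=\{U_i\}$ and fixes $f_i^+$. This gives (2).

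Assume (2). By Proposition~\ref{Prop:Commute}(2), there is $k>0$ such that $f_j^k$ commutes with $f_i^k$ and fixes $U_i$ whenever $U_i\bot U_j$. Thus the elements $f_i^k$ satisfy \ref{B1} for $\Gamma=\cO^\Sigma$. They satisfy \ref{B2} by irredundancy and Proposition~\ref{Prop:Commute}(1). If $i\sim j$, then $U_i\notin\B(f_j)$, so $\tau_{U_i}(f_j^k)=0$. Hence there is an integer $D>0$ such that \eqref{Eq:Exponents} holds for the $f_i^k$ whenever all exponents have absolute value at least $D$. Theorem~\ref{Thm:Technical} gives (3) with $N=kD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Part (1) follows from Theorem~\ref{Thm:Criterion} and Proposition~\ref{Prop:Commute}(3).

For (2), partition the $f_i$ by the equivalence relation of having a common nonzero power. Each class has an element that is a nonzero power of all its members. So, for a suitable $N_0>0$, the $N_0$-th powers of the members of each class generate an infinite cyclic group. Choose a generator $h$ of this group for each class. Each $h$ is a nonzero power of some $f_i$, so these generators are fully supported and form an irredundant collection. For $n\ne0$, the $nN_0$-th powers of the members of a class generate $\langle h^n\rangle$. Now apply (1) to the elements $h$.
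\end{proof}

\subsection{The mapping class group case}
We use the standard HHG structure on $\MCG(S)$ \cite[Theorem~11.1]{BHS19}. Its domains are essential subsurfaces, $\cC U$ is the curve graph, and orthogonality is disjointness. We follow the convention of \cite[Section~7.1]{OP25}: a \emph{pure mapping class with connected support} is a nonzero power of a Dehn twist, or a pseudo-Anosov map of a connected non-annular subsurface, extended by the identity, whose orbits in the curve graphs of the boundary annuli are bounded. As verified there, such a class is fully supported on its support.

\begin{proof}[Proof of Corollary~\ref{Cor:MCG}]
Mapping classes with disjoint supports commute and fix each other's supports, so the $f_i$ themselves satisfy \ref{B1}. Condition~\ref{B2} follows from Proposition~\ref{Prop:Commute}(1), and the sum in \eqref{Eq:Exponents} vanishes. Theorem~\ref{Thm:Technical} gives the first assertion.

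A Dehn twist has stable translation length $1$ on the curve graph of its annulus \cite[Section~2.4]{MM00}. The annuli about crossing curves are transverse, and $\rho^{U_j}_{U_i}$ is the projection of $\gamma_j$. So the second assertion follows from \eqref{Eq:Exponents} and \eqref{Eq:Spread}.
\end{proof}

\section{Necessity of the remaining hypotheses}\label{Sec:Examples}

The three subsections below prove the three parts of Theorem~\ref{Thm:Sharp}.

\subsection{Failure of the power alternative}
Consider the group
\[G=\bigl\langle\, a_x,\ b_s\quad(x,s\in\mathbb F_3)\ \bigm|\ b_sa_x=a_{x+s}\,b_{x-s}\,\bigr\rangle,\]
with subgroups $A=\langle a_0,a_1,a_2\rangle$ and $B=\langle b_0,b_1,b_2\rangle$.

The group is not new. It comes from a bireversible automaton of the lamplighter type found by Bondarenko--D'Angeli--Rodaro \cite{BDR16}, and the argument in Step~\ref{Step:Kernel} follows Bondarenko--Kivva \cite{BK17}. Caprace--Vast \cite{CV26} show that groups of this form contain anti-tori, which is the content of Step~\ref{Step:AntiTorus}. Our contribution is Step~\ref{Step:Product}. The closest earlier result that we know is \cite{BB24}, which gives anti-tori whose $p^n$-th powers, for a fixed prime $p$, generate neither a free nor an abelian group.

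Each of the pairs
\[(x,s),\qquad(x+s,\,s),\qquad(x,\,x-s),\qquad(x+s,\,x-s)\]
ranges bijectively over $\mathbb F_3^2$ as $(x,s)$ does. Hence the link of the vertex in the presentation complex is the complete bipartite graph $K_{6,6}$. By the basic theory of complete square complexes \cite{Wis07,BM00}, the groups $A$ and $B$ are free on the given generators, $A\cap B=1$, and the universal cover is the product $T_A\times T_B$ of their Cayley trees. The group $G$ acts freely and cocompactly on this product, preserving the factors. The stabilizers of the base vertices of $T_A$ and $T_B$ are $B$ and $A$, respectively.

Thus $G$ is an HHG with two orthogonal domains, whose spaces are $T_A$ and $T_B$, nested in a bounded maximal domain. Put $f=a_1$ and $g=b_0$. Each is loxodromic on one tree and fixes a vertex of the other, so each bigset is a single domain. These elements meet every requirement of Definition~\ref{Def:Support} except the common bound on orbit diameters.

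\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}(1)]\leavevmode
\begin{step}\label{Step:Kernel}
The second derived subgroups $A''$ and $B''$ commute.
\end{step}
Let $b\in B$, and let $u$ be a positive word in the $a_x$. The relations rewrite $bu$ as $u'b'$, where $u'$ is a positive word of the same length as $u$, and $b'\in B$ is no longer than $b$. The word $u'$ is unique because $A\cap B=1$. This defines an action of $B$ on positive words that respects prefixes. We obtain an action on infinite words $a_{x_0}a_{x_1}\cdots$, which we identify with power series $X=\sum x_it^i\in\mathbb F_3[[t]]$.

The generator $b_s$ sends $(x_i)$ to $(x_i+s_i)$, where $s_0=s$ and $s_{i+1}=x_i-s_i$. The recursion gives $\sum s_it^i=(s+tX)/(1+t)$, so
\begin{equation}\label{Eq:Affine}
b_s\cdot X=\frac{1-t}{1+t}\,X+\frac{s}{1+t}.
\end{equation}
The action is affine, and hence its kernel $K_B$ contains $B''$.

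If $b\in K_B$, then $ba_x=a_xb'$, where $b'$ lies in $K_B$ and is no longer than $b$. So for each $\ell$, the map $b\mapsto a_x^{-1}ba_x$ sends the finite set of elements of $K_B$ of length at most $\ell$ injectively into itself, and hence onto itself. Therefore $A$ normalizes $K_B$, and $K_B$ is normal in $G$.

The defining relations give $b_{x+s}a_{s-x}=a_{-s}b_x$. It follows that $a_x\mapsto b_x$, $b_s\mapsto a_{-s}$ defines an automorphism $\sigma$ of order $4$ exchanging $A$ and $B$. Then $K_A=\sigma(K_B)$ is normal in $G$, and $A''\le K_A\le A$. Consequently $[K_A,K_B]\le K_A\cap K_B=1$.

\begin{step}\label{Step:AntiTorus}
No nonzero powers of $f$ and $g$ commute.
\end{step}
Suppose that $g^k$ commutes with $f^n$, where $n,k>0$. Then $g^k$ fixes the word $a_1a_1\cdots$, which is the series $1/(1-t)$. By \eqref{Eq:Affine}, this forces $(1-t)^k=(1+t)^k$ in $\mathbb F_3[t]$, which is false.

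\begin{step}\label{Step:Product}
For $n,k\ne0$, the group $H=\langle f^n,g^k\rangle$ contains $F_2\times F_2$.
\end{step}
The element $g^k$ fixes the base vertex $o$ of the locally finite tree $T_A$. So some nonzero power $g^l$ of $g^k$ fixes $f^{-n}o$. Hence $H\cap B$ contains both $g^k$ and $f^ng^lf^{-n}$. If these elements of the free group $B$ commuted, then $f^ng^pf^{-n}=g^q$ for some $p,q\ne0$. Translation lengths in $T_B$ would give $q=\pm p$, so that $f^{2n}$ would commute with $g^p$. This contradicts Step~\ref{Step:AntiTorus}.

Thus $H\cap B$ is a nonabelian free group. The same argument, with the roles of the two trees exchanged, applies to $H\cap A$. The groups $(H\cap A)''$ and $(H\cap B)''$ are therefore nonabelian and free. They intersect trivially, and they commute by Step~\ref{Step:Kernel}.

Finally, a RAAG generated by two elements is free or abelian, so $H$ is not a RAAG.
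\end{proof}

\subsection{A pentagon that is not realized}
We use the quaternion lattices of Mozes \cite{Moz95}; see also \cite{BM00,Rat05}. For a prime $p\equiv1\pmod4$, consider the $p+1$ integer quaternions $x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$ of norm $p$ with $x_0$ odd and positive. Let $S_p\subset SO(3)$ be the set of rotations that they induce by conjugation. We need two facts.
\begin{itemize}
\item The set $S_p$ consists of a free basis of $\langle S_p\rangle$ together with its inverses. Let $R_p$ be the corresponding rose.
\item For distinct such primes $p,q$, there is a square complex $Y_{p,q}$ with $1$-skeleton $R_p\vee R_q$, whose link is the complete bipartite graph on $S_p\sqcup S_q$. The edge labels identify $\pi_1Y_{p,q}$ with $\langle S_p\cup S_q\rangle\le SO(3)$.
\end{itemize}
Let $r$ be the rotation of order three that permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically. Conjugation by $r$ cyclically permutes the basis of $\langle S_5\rangle$ given by $1+2\mathbf i$, $1+2\mathbf j$ and $1+2\mathbf k$. It fixes no nonempty reduced word, so no nontrivial element of $\langle S_5\rangle$ commutes with $r$.

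Take $(p_1,\dots,p_5)=(5,13,17,29,37)$, with indices in $\Z/5$, and put $Y_i=Y_{p_i,p_{i+1}}$. Form a complex $Y$ by gluing $Y_{i-1}$ to $Y_i$ along $R_{p_i}$ for each $i$. For $i\ne1$, use the identity map. For $i=1$, identify the edge labelled $s$ in $Y_1$ with the edge labelled $rsr^{-1}$ in $Y_5$. Related ways of assembling groups from irreducible lattices appear in \cite{Hug21}.

The link of the vertex of $Y$ is a simplicial graph without triangles. So $G=\pi_1Y$ acts freely and cocompactly on a CAT(0) square complex $X$, and the action is transitive on vertices. An edge of $X$ has \emph{type} $i$ if it lies over $R_{p_i}$, and a hyperplane has the type of its dual edges. Two edges at a vertex span a square exactly when their types are adjacent in $C_5$. In particular, crossing hyperplanes have adjacent types.

For $J\subseteq\Z/5$, a \emph{$J$-residue} is a component of the subcomplex of $X$ formed by the cells all of whose edges have types in $J$. The corresponding subcomplexes of $Y$ have full links. Hence residues are convex, and each $\pi_1Y_i$ embeds in $G$.

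\begin{lemma}\label{Lem:PentagonHHG}
The group $G$ has an HHG structure in which $\cO^{\fS_\infty}$ contains an induced $C_5$.
\end{lemma}
\begin{proof}
We use the factor systems of \cite[Sections~8 and~13]{BHS17}. It suffices to give a $G$-invariant, uniformly locally finite family of convex subcomplexes with two properties. It must contain $X$ and all convex subcomplexes parallel to combinatorial hyperplanes, and the gate of one member in another must be a member or a vertex. The parallelism classes of members are then the domains of an HHG structure, and two classes are orthogonal when they have representatives spanning a product in $X$.

Take the family of $J$-residues with $J\ne\emptyset$. It is $G$-invariant and contains $X$, and each vertex lies in $31$ members.

Let $F$ and $F'$ be residues of types $J$ and $J'$. The gate of $F'$ in $F$ is a convex subcomplex crossed by exactly the hyperplanes that cross both $F$ and $F'$. Each of its vertices is joined to $F'$ by a path crossing only hyperplanes that separate $F$ from $F'$. Let $J''$ be the set of types in $J\cap J'$ that are adjacent to the types of all these separating hyperplanes. A hyperplane crossing both $F$ and $F'$ crosses every separating hyperplane, so its type lies in $J''$. Conversely, an edge with type in $J''$ at a vertex of the gate can be slid across squares along such a path into $F'$, so it lies in the gate. Hence the gate is a $J''$-residue, which is a vertex if $J''$ is empty.

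A combinatorial hyperplane of type $i$ is an $\{i-1,i+1\}$-residue. It remains to check closure under parallelism. Let $Z$ be a convex subcomplex parallel to a $J$-residue $F$, and let $F'$ be the $J$-residue containing $Z$. The gate of $F$ in $F'$ is a residue in which every type in $J$ occurs, so it equals $F'$. Thus every hyperplane crossing $F'$ crosses $F$, and hence crosses $Z$. Therefore $Z=F'$.

An $\{i\}$-residue is an infinite regular tree containing no other member, so its domain is unbounded. The five such residues through a vertex give orthogonal domains exactly when their types are adjacent.
\end{proof}

The second step of the next proof is analogous to the rigidity of short cycles for RAAGs studied in \cite{BKS08}.

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}(2)]
\setcounter{step}{0}
By Lemma~\ref{Lem:PentagonHHG}, it is enough to show that $A(C_5)$ does not embed in $G$. Suppose that $g_1,\dots,g_5$ are the images of the standard generators under an embedding. By the flat torus theorem \cite[Theorem~II.7.1]{BH99}, the group $\langle g_i,g_{i+1}\rangle\cong\Z^2$ acts cocompactly by translations on a flat plane $P_i\subset X$. Since $X$ is two-dimensional, $P_i$ is a subcomplex tiled as a square grid.

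\begin{step}
After relabelling, each $g_i$ has an axis made of edges of type $i$.
\end{step}
Let $P$ be $P_{i-1}$ or $P_i$, and suppose that $g_i$ translates $P$ in a direction not parallel to the grid lines. Then every axis of $g_i$ in $P$ meets an open square, which is an open subset of $X$. An axis not contained in $P$ would be disjoint from $P$, and its nearest-point projection to $P$ would be an axis in $P$. But no point outside $P$ projects into an open square of $P$. So $P$ is the union of all axes of $g_i$, and the centralizer of $g_i$ acts properly on $P$. This is impossible, since the centralizer contains $\langle g_{i-1},g_{i+1}\rangle\cong F_2$.

Hence $g_i$ and $g_{i+1}$ translate along the two perpendicular families of grid lines in $P_i$. All axes of $g_i$ in the $1$-skeleton are parallel, so they cross the same hyperplanes. Let $T_i$ be the set of types of these hyperplanes. The grid $P_i$ shows that every element of $T_i$ is adjacent to every element of $T_{i+1}$. So any choice of elements $t_i\in T_i$ gives a closed walk of length five in $C_5$, and such a walk visits each vertex once. Each $t_i$ is then determined by the other four. Thus each $T_i$ is a singleton, and after a symmetry of $C_5$ we have $T_i=\{i\}$.

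\begin{step}
After a simultaneous conjugation, $g_i\in\pi_1R_{p_i}$ for each $i$.
\end{step}
Let $Q_i$ be the $\{i-1,i,i+1\}$-residue containing an axis of $g_i$ in the $1$-skeleton. It contains the carriers of the hyperplanes crossed by this axis, and therefore contains every such axis. So $Q_i$ is invariant under the centralizer of $g_i$, and $Q_i\cap Q_{i+1}$ contains the vertices of $P_i$.

Suppose that $Q_1\cap Q_3=\emptyset$, and take a shortest edge path from $Q_1$ to $Q_3$. The hyperplanes that it crosses separate $Q_1$ from $Q_3$. They therefore cross $Q_2$ and have types in $\{1,2,3\}$. The first edge leaves $Q_1$, so its hyperplane $h$ has type $3$. The last edge enters $Q_3$, so its hyperplane $h'$ has type $1$. Thus $h$ and $h'$ are disjoint, and the halfspace of $h$ containing $Q_1$ is disjoint from the halfspace of $h'$ containing $Q_3$.

The residue $Q_5$ meets $Q_1$ and has no edge of type $3$, so it lies in the first of these halfspaces. Likewise $Q_4$ meets $Q_3$ and has no edge of type $1$, so it lies in the second. This contradicts $Q_4\cap Q_5\ne\emptyset$.

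The same argument applies to every non-adjacent pair, so the $Q_i$ intersect pairwise. By the Helly property for convex subcomplexes, they have a common vertex. After conjugating, it is the base vertex $x_0$. The convex subcomplex $Q_{i-1}\cap Q_i\cap Q_{i+1}$ is $g_i$-invariant, contains $x_0$, and has only edges of type $i$. Hence $g_i\in\pi_1R_{p_i}$.

\begin{step}
The twist by $r$ gives a contradiction.
\end{step}
Regard $g_i$ as a rotation using the labels in $Y_i$. It has infinite order. The commutation relations in $\pi_1Y_1,\dots,\pi_1Y_5$ say that consecutive rotations in the list
\[g_1,\quad g_2,\quad g_3,\quad g_4,\quad g_5,\quad rg_1r^{-1}\]
commute. Commuting rotations of infinite order have the same axis, so $r$ preserves the rotation axis of $g_1$. A rotation of order three preserves no line through the origin other than its own axis. So $g_1$ is a nontrivial element of $\langle S_5\rangle$ commuting with $r$, which is impossible.
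\end{proof}

\subsection{Distortion from a bigset with two domains}
Oh and Park suggest extending their theorem to elements that are fully supported on their bigsets \cite[Section~1.3]{OP25}. Theorem~\ref{Thm:Technical} is one such extension. The following example shows that undistortion can fail when no single domain of an element satisfies \ref{B2}. Sending a generator to a product of commuting generators is a device used in \cite{CRDK13}.

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}(3)]
Let $G=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$ have its standard HHG structure, and put $f_1=a$, $f_2=bc$ and $f_3=d$. Writing $[v]$ for the domain of $\langle v\rangle$, the bigsets are $\{[a]\}$, $\{[b],[c]\}$ and $\{[d]\}$. We have
\[G=\bigl(\langle a,c\rangle\times\langle b\rangle\bigr)*_{\langle b,c\rangle}\bigl(\langle b,d\rangle\times\langle c\rangle\bigr).\]
Killing $b$ maps $\langle a,bc\rangle$ isomorphically onto the free group $\langle a,c\rangle$. So $\langle a,bc\rangle$ is free and meets $\langle b,c\rangle$ exactly in $\langle bc\rangle$. The same holds for $\langle bc,d\rangle$. By the normal form theorem for amalgams, $f_1,f_2,f_3$ are a basis of a free group. Hence so are $x=f_1^{n_1}$, $y=f_2^{n_2}$ and $z=f_3^{n_3}$.

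Since $b$ commutes with $a$ and $c$, and $c$ commutes with $d$,
\[\bigl(y^kxy^{-k}z\bigr)^k=c^{kn_2}(xz)^kc^{-kn_2}\qquad\text{for all }k\ge1.\]
The left side is a reduced word of length $k(2k+2)$ in $x,y,z$, while the right side has length $O(k)$ in $G$. So $\langle x,y,z\rangle$ is distorted.
\end{proof}

\end{document}
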